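\documentclass[aps,prd,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-2}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\Res}{Res}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{Which Tails Survive?\\ The Exact Gravitational Tail of Electromagnetic Radiation\\ around a Schwarzschild Black Hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Electromagnetic radiation leaving a black hole sources gravitational waves at second order. A model with delta-function potentials suggested that these waves end in a power-law tail, and simulations later found a $t^{-2l-2}$ decay for multipoles $l\ge4$. We derive this tail and its amplitude in Einstein--Maxwell theory on a Schwarzschild background, with the true potentials, for every multipole and parity and to all orders in the mass $M$. The amplitude is an explicit finite sum of time integrals, quadratic in the electromagnetic waveform at infinity. It vanishes for $l=2$, and for every $l$ in the flat limit. For $l\ge3$ it is generically nonzero in every channel allowed by the angular couplings. The tail therefore begins at the octupole, where $r\Psi_4$ decays as $u^{-6}$, the rate of the leading linear Price tail.
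\end{abstract}
\maketitle

\section*{Introduction}

Gravitational wave (GW) detectors have observed black holes merging with neutron stars \cite{NSBH}, and numerical relativity can now follow mergers past the quasinormal modes (QNMs) into the late-time tail \cite{NR}. In linear black hole perturbation theory (BHPT), a multipole $l$ of a localized disturbance decays as $t^{-2l-3}$ \cite{Price}. When a strong electromagnetic (EM) field is present, its stress-energy drives an additional gravitational signal, which need not obey this law.

Aly, Mansour and Stojkovic \cite{AMS} studied this signal and called its oscillating part the GEM modes. With the potentials replaced by delta functions, they found indications of a $u^{-2}$ tail in retarded time $u$, as in earlier models of gravitational self-coupling \cite{toy}. He \emph{et al.}\ \cite{He} then integrated the sourced Teukolsky equation numerically. They reported $t^{-2l-2}$ at fixed radius and $r\Psi_4\sim u^{-l-3}$ for $l\ge4$, but Price's law for $l=2,3$ with localized data.

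Outgoing model sources that fall off as $r^{-2}$ also give $t^{-2l-2}$ \cite{Cardoso,Ling} (see also \cite{KR}). They do not explain the exceptions, and they cannot fix the amplitude, because different powers of $1/r$ in the true source contribute at the same order and may cancel. Rostworowski \cite{Rost} recently found a complete cancellation in flat space for axisymmetric vacuum waves with $l=2,4$ seeds, in line with the post-Minkowskian analysis of \cite{BD}. He concluded that second-order black hole tails are curvature effects and left their computation open. One is thus led to ask: \textit{which multipoles of the EM-induced signal have a slow tail, and with what amplitude?}

We answer both parts exactly. Two known ideas guide the calculation. Tails are governed by the Newman--Penrose (NP) charges at null infinity \cite{NP,BP,AAG,MZ}, and nonlinear or time-dependent terms can generate such charges and slow the decay \cite{BR,LO,GK}. The new step is to evaluate the charge generated by the full Maxwell stress-energy, for arbitrary multipoles, and to decide when it vanishes. For $l=2$ we recover the conservation law of Exton, Newman and Penrose \cite{ENP}.

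Section~\ref{sec:pre} states the results and reduces the source. Section~\ref{sec:form} derives the amplitude and finds the channels in which it is nonzero. Section~\ref{sec:ex} gives examples, and Section~\ref{sec:con} concludes. The angular integrals and the late-time estimates are in Appendices~\ref{app:ang} and \ref{app:tail}. Units are Gaussian with $G=c=1$.

\section{Preliminary}\label{sec:pre}

We use the Kinnersley tetrad and the coordinates $u=t-r_*$, $x=1/r$. A dot is $\partial_u$, a prime is $\partial_x$, and
\begin{equation}
f=1-2Mx,\qquad g=x^2f,\qquad \Theta=x\partial_x .
\end{equation}
On spin weight $s$, $\eth=\partial_\theta+i\csc\theta\,\partial_\varphi-s\cot\theta$ and $\bar\eth=\partial_\theta-i\csc\theta\,\partial_\varphi+s\cot\theta$. We write $[h]_n$ for the coefficient of $x^n$ in the expansion of $h$ at $x=0$, and $\Res h=[h]_{-1}$.

\subsection{Problem Statement}

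A multipole $Y_{lm}$ of a source-free Maxwell field, with $\lambda=l(l+1)$, is
\begin{equation}\label{maxwell}
\phi_0=\frac{x^3}{\lambda}\Phi'\,\eth Y_{lm},\qquad
\phi_1=\frac{x^2}{\sqrt2}\Phi\,Y_{lm},\qquad
\phi_2=-\frac{x}{2\lambda}(2\dot\Phi+g\Phi')\,\bar\eth Y_{lm},
\end{equation}
where $\Phi=\Phi_{lm}$ obeys the spin-1 Regge--Wheeler equation
\begin{equation}\label{RW}
2\dot\Phi'+(g\Phi')'=\lambda\Phi .
\end{equation}
The real and imaginary parts of $\sum\Phi_{lm}Y_{lm}$ carry the two parities. We call $F_{lm}(u)=\Phi_{lm}(u,0)$ the EM waveform.

We make two assumptions.
\begin{enumerate}
\item The Maxwell field is smooth, has finitely many multipoles, all with $l\ge1$, and is produced by compactly supported data or currents. It therefore vanishes near null infinity at early $u$.
\item The gravitational perturbation that it sources has $f^2r^5\Psi_0$ smooth, up to the horizon and null infinity, on an early hyperboloidal slice.
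\end{enumerate}
Any gravitational self-coupling adds linearly at this order and is not considered.

From now on $(l,m)$, with $l\ge2$, labels the gravitational multipole and $(l_1,m_1)$, $(l_2,m_2)$ label its EM parents, whose waveforms are $F_1$, $F_2$. Put
\begin{equation}
L=l(l+1),\quad \Lambda=L(L-2),\quad \lambda_i=l_i(l_i+1),\quad \sigma=\lambda_1+\lambda_2,\quad d=\lambda_1-\lambda_2 .
\end{equation}
With $Y_1=Y_{l_1m_1}$, $Y_2=\bar Y_{l_2m_2}$ and $Z=\bar Y_{lm}$, the angular couplings are
\begin{equation}
\cG=\oint Y_1Y_2Z\,d\Omega,\qquad
\cP=-i\oint\frac{\partial_\theta Y_1\partial_\varphi Y_2-\partial_\varphi Y_1\partial_\theta Y_2}{\sin\theta}\,Z\,d\Omega .
\end{equation}
Both vanish unless $|l_1-l_2|\le l\le l_1+l_2$. In addition, $\cG=0$ when $l+l_1+l_2$ is odd and $\cP=0$ when it is even. A channel is \emph{allowed} if one of the two is nonzero.

The gravitational mode function and its NP charge are
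\begin{equation}\label{Q}
\psi=\oint r^5\Psi_0\,\bar\eth^2Z\,d\Omega,\qquad Q_{lm}(u)=\Res\,(xH\psi'),
\end{equation}
where
\begin{equation}\label{H}
H=\sum_{j=0}^lH_jx^{-j},\qquad
H_j=(-2M)^{l-j}\frac{l!\,(l+2)!\,(l+j)!}{(2l)!\,j!\,(j+2)!\,(l-j)!}.
\end{equation}
Let $Q^{\rm in}_{lm}$ be the value of the charge before the EM wave arrives. It is zero for compactly supported gravitational data.

\begin{theorem}[Tail]\label{t1}
The limit $Q_{lm}(\infty)=Q^{\rm in}_{lm}+\Delta Q_{lm}$ exists. Set
\begin{equation}\label{al}
A_{lm}=a_l\,Q_{lm}(\infty),\qquad a_l=(-1)^{l-1}\frac{4^{l+1}[(l-2)!]^2}{(2l+1)!},
\end{equation}
and let $R_l(r)$ be the multiple of the Legendre derivative $P_l''(r/M-1)$ with leading term $r^{l-2}$. At late times the $(l,m)$ part of the curvature is
\begin{align}
\Psi_0&=\big[A_{lm}R_l(r)+o(1)\big]\,t^{-2l-2}\,\eth^2Y_{lm}&&\text{at fixed }r>2M,\label{tail0}\\
r\Psi_4&=\big[2^{-l-1}A_{lm}+o(1)\big]\,u^{-l-3}\,\bar\eth^2Y_{lm}&&\text{at null infinity}.\label{tail4}
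\end{align}
If $Q_{lm}(\infty)=0$, they obey the Price bounds $O(t^{-2l-3})$ and $O(u^{-l-4})$.
\end{theorem}

To state the amplitude, define polynomials $b_n(\lambda,p)$ in $1/p$ by $b_{-1}=0$, $b_0=1$ and
\begin{equation}\label{bn}
(n+1)\,p\,b_{n+1}=[\lambda-n(n+1)]\,b_n+2M(n^2-1)\,b_{n-1}.
\end{equation}
Set $\Pi_n(p)=\sum_{i=0}^nb_i(\lambda_1,p)\,b_{n-i}(\lambda_2,-p)$ and
\begin{equation}\label{rho}
\rho(p)=\sum_{j=2}^{l}(j-1)H_j\Big\{\frac{\cG}{2}\big[j(L-2)(\sigma-L)+(j+2)(L\sigma-d^2)\big]\Pi_{j-1}+j(j+2)\,\cP\,p\,\Pi_j\Big\}.
\end{equation}
Let $c_k$ be the coefficient of $p^{-k}$ in $\rho$, and let $\partial_u^{-1}=\int_{-\infty}^udu$.

\begin{theorem}[Amplitude]\label{t2}
The generated charge is
\begin{equation}\label{main}
\boxed{\;\Delta Q_{lm}=\sum_{l_1m_1}\sum_{l_2m_2}\frac1{\lambda_2}\sum_{k=1}^{l-2}\frac{c_k}{2^k}\int_{-\infty}^{\infty}\bar F_2\,\partial_u^{-k}F_1\,du\;}
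\end{equation}
and $c_k\propto M^{l-1-k}$. Hence $\Delta Q_{2m}=0$, and no term survives at $M=0$. If $l\ge3$ and $M>0$, every allowed channel contributes a form in $(F_1,\bar F_2)$ that is not identically zero.
\end{theorem}

\subsection{Reducing the Electromagnetic Source}

The Teukolsky equation for $\Psi_0$ \cite{Teu} involves only $4\pi(T_{ll},T_{lm},T_{mm})=(t_0,t_1,t_2)$, where $t_i=2\phi_0\bar\phi_i$. With $\partial_r$ taken at fixed $u$, it reads
\begin{multline}
\Big[\Big(\partial_r+\frac5r\Big)\Big(\partial_u-\frac f2\partial_r-\frac f{2r}-\frac{2M}{r^2}\Big)-\frac{\eth\bar\eth}{2r^2}+\frac{3M}{r^3}\Big]\Psi_0\\
=\frac{\eth}{\sqrt2r}\Big[\Big(\partial_r+\frac2r\Big)t_1-\frac{\eth t_0}{\sqrt2r}\Big]
+\Big(\partial_r+\frac5r\Big)\Big[\frac{\eth t_1}{\sqrt2r}-\Big(\partial_r+\frac1r\Big)t_2\Big].
\end{multline}
For one ordered pair of parents write $\Phi=\Phi_{l_1m_1}$, $X=\bar\Phi_{l_2m_2}$ and
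\begin{equation}
E=\Phi'X',\qquad U=\Phi'X,\qquad V=\Phi X',\qquad T=\Phi'(2\dot X+gX').
\end{equation}
Insert \eqref{maxwell}, multiply by $-2r^7$, and project as in \eqref{Q}. Using $\eth\bar\eth^2Z=-(L-2)\bar\eth Z$ and $\eth^2\bar\eth^2Z=\Lambda Z$, we obtain $\cL\psi=S$ with
\begin{align}
\cL&=2\partial_u\partial_x+(\Theta+2-l)(\Theta+3+l)-2Mx(\Theta+3)(\Theta+5),\label{L}\\
S&=\frac{2}{\lambda_1\lambda_2}\Big[\Lambda K_0\,xE+2(L-2)\lambda_2K_1(\Theta+2)U-K_2(\Theta+4)T'\Big].\label{S}
\end{align}
A sum over ordered pairs is understood. The angular factors, evaluated in Appendix~\ref{app:ang}, are
\begin{equation}\label{K}
K_0=\tfrac12(\sigma-L)\cG+\cP,\qquad K_1=\tfrac12(L+d)\cG-\cP,\qquad K_2=\tfrac12(L\sigma-d^2)\cG+d\,\cP .
\end{equation}

\section{Formulation: Charge Generation}\label{sec:form}

This section proves Theorem~\ref{t2}. Its only analytic input is Price's law for the Maxwell field, in the form
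\begin{equation}\label{decay}
\partial_u^i[\Phi]_n=O(u^{n-i-l_1-2}),
\end{equation}
and likewise for $X$. This follows from Appendix~\ref{app:tail}, Step 1.

\subsection{Balance Law}

An $x$-derivative has no residue, so under $\Res$ we may integrate by parts, and the adjoint of $\Theta$ is $-\Theta-1$. The adjoint of the static part of $\cL$ annihilates $xH$ if
\begin{equation}\label{Heq}
gH''+2Mx^2H'=LH,\qquad\text{that is,}\qquad [j(j+1)-L]H_j=2M(j+1)(j+3)H_{j+1}.
\end{equation}
The coefficients \eqref{H} satisfy this recurrence. Therefore $2\dot Q_{lm}=\Res(xHS)$, and the charge is conserved when there is no source.

Introduce
\begin{equation}\label{N}
N=x^2H''-2H=\sum_j(j-1)(j+2)H_jx^{-j}.
\end{equation}
Differentiating \eqref{Heq} gives $fN'=(L-2)H'$. Equation \eqref{Heq} itself says $(H'/f)'=LH/(xf)^2$. Thus
\begin{equation}\label{Nid}
gN'=(L-2)x^2H',\qquad g^2N''=\Lambda x^2H .
\end{equation}
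Moving the derivatives in \eqref{S} onto $xH$ now yields
\begin{equation}\label{flux}
\lambda_1\lambda_2\,\dot Q_{lm}=\Res\big[K_0\,g^2N''E-2\lambda_2K_1\,gN'U-K_2\,NT\big].
\end{equation}

\subsection{The Total Flux}

Equation \eqref{RW} for $\Phi$ and $X$ implies
\begin{align}
(g^2E)'&=g(\lambda_1V+\lambda_2U)-2g\dot E,\label{i1}\\
T&=(gU)'-\lambda_1\Phi X+2\dot U,\label{i2}\\
\big(g(U-V)\big)'&=d\,\Phi X-2(\dot\Phi X)'+2\dot V.\label{i3}
\end{align}
Write $\langle h\rangle=\int du\,\Res h$. The residues below contain only products $[\Phi]_a[X]_b$ with $a+b\le l\le l_1+l_2$, possibly with a $u$-derivative. By \eqref{decay} these are $O(u^{-4})$. So the integrals converge and total $u$-derivatives drop out.

Equations \eqref{i1} and \eqref{i2} give
\[
\langle g^2N''E\rangle=-\langle gN'(\lambda_1V+\lambda_2U)\rangle,\qquad
\langle NT\rangle=-\langle gN'U\rangle-\lambda_1\langle N\Phi X\rangle .
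\]
By \eqref{K}, the resulting coefficient of $\langle gN'U\rangle$ in \eqref{flux} is
\[
K_2-\lambda_2K_0-2\lambda_2K_1=\lambda_1\big[\cP-\tfrac12(\sigma-L)\cG\big].
\]
A factor $\lambda_1$ cancels, leaving
\[
\lambda_2\Delta Q_{lm}=-\tfrac12(\sigma-L)\cG\,\langle gN'(U+V)\rangle+\cP\,\langle gN'(U-V)\rangle+K_2\langle N\Phi X\rangle .
\]
Using $U+V=(\Phi X)'$ in the first term and \eqref{i3} in the second, we arrive at
\begin{equation}\label{compact}
\lambda_2\Delta Q_{lm}=\frac{\cG}{2}\Big\langle\big[(\sigma-L)(gN')'+(L\sigma-d^2)N\big]\Phi X\Big\rangle-2\cP\,\langle N'\dot\Phi X\rangle .
\end{equation}

It remains to express this through the waveforms. Expanding \eqref{RW} in $x$ gives \eqref{bn} with $p=2\partial_u$. Since the field vanishes at early $u$, $[\Phi]_n=b_n(\lambda_1,2\partial_u)F_1$. For $n\le l_1$ the coefficient of $p^{-n}$ in $b_n$ is nonzero. Induction on \eqref{decay}, followed by further integrations, then gives $\partial_u^{-n}F_1=O(u^{n-l_1-1})$ for all $n$, and similarly for $F_2$. We can therefore move every antiderivative from $\bar F_2$ to $F_1$ without boundary terms. This replaces $[\Phi X]_n$ by $\bar F_2\,\Pi_n(2\partial_u)F_1$. With \eqref{N} and $(gN')'=(L-2)\sum_jj(j-1)H_jx^{-j}$, Eq.~\eqref{compact} becomes
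\begin{equation}\label{kernel}
\lambda_2\Delta Q_{lm}=\int\bar F_2\,\rho(2\partial_u)F_1\,du .
\end{equation}

We have $\Pi_1=d/p$. For $n\ge2$, $\Pi_n$ is a combination of the monomials $M^{n-k}p^{-k}$ with $2\le k\le n$. Hence $\rho=\sum_{k=1}^{l-1}c_kp^{-k}$ with $c_k\propto M^{l-1-k}$. To reach \eqref{main} we must show that the flat term $c_{l-1}$ is zero.

\subsection{Cancellation of the Flat Term}

Set $M=0$ and evaluate the bilinears on $\Phi=e^{pu/2}\sum_n b_n(\lambda_1,p)x^n$ and $X=e^{-pu/2}\sum_n b_n(\lambda_2,-p)x^n$. They are then independent of $u$. Let $w_n=[U-V]_n$. Equation \eqref{i3}, the identity $(g(U+V))'=\sigma\Phi X+2gE-p(U-V)$, and Eq.~\eqref{i1} give, in turn,
\begin{align*}
(n+2)w_n&=d\,\Pi_{n+1}-(n+2)p\,\Pi_{n+2},\\
2[E]_{n-2}&=[n(n+1)-\sigma]\Pi_n+p\,w_n,\\
2(n+2)[E]_{n-2}&=n\sigma\Pi_n-d\,w_{n-1}.
\end{align*}
Put $s=l_1+l_2+1$ and $\delta=l_1-l_2$, so that $d=s\delta$ and $2\sigma=s^2+\delta^2-1$. Eliminating $E$ and $w$ and shifting $n$ by one, we find
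\begin{equation}\label{rec}
n(n+1)\,p^2\,\Pi_{n+1}=(s^2-n^2)(\delta^2-n^2)\,\Pi_{n-1},\qquad n\ge1 .
\end{equation}
Together with $\Pi_1=s\delta/p$, this shows that $\Pi_n=0$ whenever $n-|\delta|$ is positive and odd.

Only $j=l$ remains in \eqref{rho}. Since $l(l-1)(\sigma-L)+L\sigma-d^2=-(s^2-l^2)(\delta^2-l^2)$, Eq.~\eqref{rec} gives
\begin{equation}
\rho\big|_{M=0}=l(L-2)\Big[\cP\,p\,\Pi_l-\tfrac12(l+1)\,\cG\,p^2\,\Pi_{l+1}\Big].
\end{equation}
If $\cG\neq0$, then $l-|\delta|$ is even and nonnegative, so $\Pi_{l+1}=0$. If $\cP\ne0$, then $l-|\delta|$ is odd and positive, so $\Pi_l=0$. Thus $c_{l-1}=0$ in every channel, which proves \eqref{main}.

\subsection{No Cancellation for $l\ge3$}

For general $M$, Eq.~\eqref{bn} gives
\[
\sum_nb_nx^n=1+\frac{\lambda x}{p}+\frac{\lambda}{p^2}\Big[\frac{\lambda-2}{2}x^2+2Mx^3\Big]
+\frac{\lambda}{p^3}\Big[\frac{(\lambda-2)(\lambda-6)}6x^3+\frac52M(\lambda-4)x^4+12M^2x^5\Big]+O(p^{-4}),
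\]
and therefore
\[
\sum_n\Pi_nx^n=1+\frac{d\,x}{p}+\frac1{p^2}\Big[\frac{d^2-2\sigma}{2}x^2+2M\sigma x^3\Big]
+\frac{d}{p^3}\Big[\frac{d^2-8\sigma+12}{6}x^3+\frac52M(\sigma-4)x^4+12M^2x^5\Big]+O(p^{-4}).
\]
Insert this in \eqref{rho}. By \eqref{Heq}, $30MH_3=(6-L)H_2$, $48MH_4=(12-L)H_3$ and $70MH_5=(20-L)H_4$, with $H_j=0$ for $j>l$. The first two coefficients are then
\begin{align}
c_1&=H_2\,(\cG\,d\,\alpha+2\cP\beta),\label{c1}\\
c_2&=\frac{H_3}{8}\Big\{\cG\big[10d^2\alpha+\kappa(d^2-L\sigma)\big]+2\cP d\,(10\beta-\kappa)\Big\},\label{c2}
\end{align}
where
\begin{equation}
\alpha=(3L-2)\sigma-\Lambda-2d^2,\qquad \beta=2d^2-(L-2)\sigma,\qquad \kappa=L(5\sigma-2L+4).
\end{equation}

Let $l\ge3$ and $M>0$, so that $H_2H_3\ne0$. The triangle inequality gives $2\sigma\ge s^2-1>L$, hence $\kappa>0$. We claim that $c_1=0$ forces $c_2\neq0$ in an allowed channel.
\begin{itemize}
\item If $\cP\ne0$, then $\beta=0$. Hence $d\ne0$, and $c_2$ is a nonzero multiple of $d\kappa$.
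\item If $\cG\ne0$, then $d\alpha=0$, and $c_2$ is a nonzero multiple of $d^2-L\sigma$. This is nonzero when $d=0$. When $\alpha=0$ it equals $\frac12(L-2)(\sigma-L)$. It could then vanish only if $\sigma=L$ and $d^2=\sigma^2$, which contradicts $\lambda_1\lambda_2>0$.
\end{itemize}
So $\rho$ is not the zero polynomial.

Finally, take any two nonzero waveforms and translate the first parent in time. As a function of the delay, \eqref{kernel} is the Fourier transform of $\rho(-2i\omega)\hat F_1\overline{\hat F_2}$. Each $F_i$ is square integrable and supported on a half-line, so $\hat F_i\neq0$ almost everywhere. Hence \eqref{kernel} cannot vanish for every delay. The mode functions are independent complex fields, so by polarization different channels cannot cancel identically either. This completes the proof of Theorem~\ref{t2}.

\section{Examples}\label{sec:ex}

Equations \eqref{c1} and \eqref{c2} give the complete amplitude for $l=3$ and $l=4$.

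\subsection{Octupole Tail: Dipole and Quadrupole}

Take real axisymmetric waveforms $F_{10}$ and $F_{20}$. For $l=3$ we have $H_2=-5M$, $\sigma=8$, $d=\pm4$, $\alpha=120$ and $\cG=\sqrt{27/140\pi}$. Adding the two orderings of the parents, with $Q^{\rm in}=0$,
\begin{equation}
\Delta Q_{30}=-800\,M\,\cG\int F_{10}\,\partial_u^{-1}F_{20}\,du,\qquad
r\Psi_4\simeq\frac{\Delta Q_{30}}{315\,u^6}\,\bar\eth^2Y_{30}.
\end{equation}
The slowest linear Price tail, that of $l=2$, is also $r\Psi_4\propto u^{-6}$. The nonlinear octupole therefore enters the late waveform at the leading power of $u$, and the strain approaches its final value as $u^{-4}$.

\subsection{Hexadecapole Tail: A Single Quadrupole}

Take one real waveform $F_{20}$ and $l=4$. Then $\cG=3/(7\sqrt\pi)$, $c_1=0$ and $c_2=86400\,M\cG$. After one integration by parts, and again with $Q^{\rm in}=0$,
\begin{equation}
\Delta Q_{40}=-\frac{10800\,M}{7\sqrt\pi}\int(\partial_u^{-1}F_{20})^2du,\qquad
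r\Psi_4\simeq\frac{80\,M}{147\sqrt\pi\,u^7}\,\bar\eth^2Y_{40}\int(\partial_u^{-1}F_{20})^2du .
\end{equation}
The integral is positive, so every such pulse leaves this tail.

\subsection{Comparison with Simulations}

The data described in \cite{He} have a single EM multipole, with one real radial profile for all $m$. For $l_1=l_2$ each $\Pi_n$ is even in $p$. Odd $l$ then involves only odd $k$ in \eqref{main}, and $\int F\,\partial_u^{-k}F\,du=0$ for odd $k$. Our formula thus predicts Price's law for $l=2,3$ and the slower law for $l=4$ and, generically, $l=6$, as they observe. The exception at $l=2$ is universal. The one at $l=3$ is a property of those data.

Reference \cite{He} also reports the slower law for $l=5$. For equal parents with one common, strictly compact profile, Eq.~\eqref{main} gives $\Delta Q_{5m}=0$. According to our result, that rate requires either unequal parents or a nonzero initial charge. Their Gaussian data do not vanish exactly at null infinity, but we have not determined the origin of the difference.

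\subsection{GEM Modes in the Charge}

A linear gravitational QNM has $Q_{lm}=0$, since its charge is both constant and decaying. Any ringing of $Q_{lm}$ is therefore a pure GEM signal. For parents $F_i\propto e^{-i\Omega_iu}$ it has frequency $\Omega_1-\bar\Omega_2$, and \eqref{flux} gives its amplitude exactly. For $l=2$ the flux is a total derivative, $\lambda_1\lambda_2\dot Q_{2m}=-16K_2\,\partial_u([\Phi]_2[X]_0)$, so that
\begin{equation}
Q_{2m}(u)=\text{const}+\frac{2(\lambda_1-2)K_2}{\lambda_2\,\Omega_1^2}\,F_1\bar F_2 .
\end{equation}
The quadrupole charge rings and returns to its initial value. For $l\ge3$ the ringing generically leaves the offset \eqref{main}, and this offset is the tail.

\section{Conclusion and Future Outlook}\label{sec:con}

We have determined the late-time gravitational field induced by an EM pulse around a Schwarzschild black hole. For localized data the $u^{-2}$ tail of the delta-function model does not occur. The quadrupole obeys the Price bound. Each multipole $l\ge3$ reached by an allowed channel generically decays as $t^{-2l-2}$, with an amplitude fixed by $M$ and the EM waveform through \eqref{main}. The amplitude is a polynomial in $M$ of degree at most $l-2$ with no constant term, so the expansion in the mass proposed in \cite{Rost} terminates for this source.

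The results are asymptotic and of second order. They do not say when the tail overtakes the ringdown or whether it is detectable. They also exclude EM multipoles that are already static at large distances before the burst, such as the dipole of an isolated magnetar. Natural next steps are to include those fields, to treat Kerr, and to evaluate $\Res(xHS)$ for the quadratic vacuum source.

\appendix

\section{Spherical Integrals}\label{app:ang}

The projection leading to \eqref{S} produces
\[
K_0=\oint\eth Y_1\,\bar\eth Y_2\,Z,\qquad K_1=\oint\eth Y_1\,Y_2\,\bar\eth Z,\qquad K_2=\oint\eth Y_1\,\eth Y_2\,\bar\eth^2Z .
\]
For scalars, $\eth a\,\bar\eth b=\nabla a\cdot\nabla b-i\{a,b\}$, where $\{a,b\}=(\partial_\theta a\,\partial_\varphi b-\partial_\varphi a\,\partial_\theta b)/\sin\theta$. The integral $\oint\{a,b\}c$ is totally antisymmetric, and $2\nabla a\cdot\nabla b=\nabla^2(ab)-a\nabla^2b-b\nabla^2a$. These facts give $K_0$ and $K_1$ in \eqref{K}. One integration by parts gives
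\[
K_2=\lambda_1\oint Y_1\,\eth Y_2\,\bar\eth Z+\lambda_2K_1
=\lambda_1\big[\tfrac12(L-d)\cG+\cP\big]+\lambda_2\big[\tfrac12(L+d)\cG-\cP\big],
\]
which is the remaining formula.

\section{From the Charge to the Tail}\label{app:tail}

Here we prove Theorem~\ref{t1}. The source never switches off, because the Maxwell field has its own tail, and we must show that this does not affect the leading term.

Let $\tau$ be a horizon-penetrating hyperboloidal time, equal to $u$ at null infinity, and let $v=t+r_*$. We use the following linear results of Ma and Zhang \cite{MZ}, written in our normalization.\footnote{Their spin-2 statements concern vacuum perturbations. Solutions of the homogeneous Teukolsky equation arise from such perturbations by metric reconstruction \cite{recon}.}
\begin{itemize}
\item[(P1)] A Maxwell multipole $l_1$ with compactly supported data obeys $|\partial_u^i\Phi'|\lesssim\tau^{-l_1-1-i}(r/v)^{l_1+2}$ for $r\ge4M$. In $2M\le r\le4M$ its regular components are $O(\tau^{-2l_1-3})$, and all their derivatives are bounded.
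\item[(P2)] Let $\cL\psi=0$, with data for $f^2\psi$ smooth up to the horizon and null infinity, and with charge $Q$. For some $\epsilon_0>0$, away from the horizon,
\[
\big|\partial_\tau^i\big(\psi-\Lambda a_lQ\,r^5R_l\,\tau^{1-l}v^{-l-3}\big)\big|\lesssim\tau^{1-l-i-\epsilon_0}(r/v)^{l+3}.
\]
If $Q=0$, this holds with $\epsilon_0=1$, and we call such a bound \emph{Price size}. The constants are controlled by finitely many derivatives of the data.
\end{itemize}

Put $w=u+2r$ and $y=u/w\in[0,1)$. We say $h\in\cS(a,b)$ if, for large $u$ and all $i,n$,
\[
|\partial_u^i\partial_x^nh|\lesssim u^{-a-i+n}(1-y)^{b+n}.
\]
Since $\partial_x=\frac12u(1-y)^2\partial_y$, this is the bound $u^{-a}(1-y)^b$, stable under $u\partial_u$ and $(1-y)\partial_y$ in the coordinates $(u,y)$. The operator $\Theta$ preserves the class. The operators $\partial_u$, $\partial_x$ and multiplication by $x$ shift $(a,b)$ by $(1,0)$, $(-1,1)$ and $(1,-1)$.

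\medskip\noindent\emph{Step 1: the source.}
We show that $\Phi\in\cS(l_1+2,l_1+1)$ for $r\ge4M$. The bounds with $n=1$ are (P1). Averaging \eqref{RW} over an $x$-interval of length comparable to $x+1/u$ gives those with $n=0$. For higher $n$, differentiate \eqref{RW}:
\[
(2\partial_u+g\partial_x+ng')\,\partial_x^n\Phi=\Big[\lambda_1-\tbinom n2g''\Big]\partial_x^{n-1}\Phi-\tbinom n3g'''\,\partial_x^{n-2}\Phi .
\]
For $y\ge\frac12$, solve for $\partial_x^{n+1}\Phi$ and use induction. For $y\le\frac12$, fix $i$, put $a=l_1+2+i$, and let $\mu_n$ be the supremum of $u^{a-n}|\partial_u^i\partial_x^n\Phi|$ over this region up to a finite time. Ingoing rays traced backwards stay in the region, and $g'\ge0$ there. Integration along them gives $\mu_n\le C(1+\mu_{n-1}+\mu_{n-2})$ for $n>a$. Interpolation on the interval $0\le ux\le2$ gives $\mu_j\le\varepsilon\mu_n+C_\varepsilon\mu_0$ for $j<n$. All $\mu_n$ are therefore bounded uniformly in time. This proves the claim and \eqref{decay}.

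Since $l\le l_1+l_2$, Eq.~\eqref{S} now gives $S\in\cS(l+3,l+3)$. In $r\le4M$, (P1) and interpolation show that $f^2S$ and its derivatives are $O(\tau^{-2l-5})$.

\medskip\noindent\emph{Step 2: inverting the flat operator.}
Let $\cL_0=\cL|_{M=0}$, $a\notin\mathbb Z$ and $0<b<l+3$. We claim that for $h\in\cS(a,b)$, defined for all $x\ge0$ and cut off at small $u$, the equation $\cL_0\zeta=h$ has a solution in $\cS(a,b)$.

The function $\eta=\partial_x^{l-1}\zeta$ must obey $[2\partial_u+x^2\partial_x+(2l+2)x]\eta=\partial_x^{l-2}h$, a transport equation along $w=\text{const}$. Put $\nu=a-l+1$ and
\[
e(u,y)=\tfrac12(1-y)^{-2l-2}\partial_x^{l-2}h\in\cS(\nu+1,b-l-4).
\]
Split off its Taylor polynomial, $e=\sum_{0\le n<\nu}e_n(u)y^n+\tilde e$. A solution is
\[
\frac{\eta}{(1-y)^{2l+2}}=u\int_0^1\tilde e(\xi u,\xi y)\,d\xi-\sum_{0\le n<\nu}w^{-n}\int_u^\infty e_n(z)z^n\,dz .
\]
The integrals converge because $\nu\notin\mathbb Z$. Since $b<l+3$, the right side and its derivatives under $u\partial_u$ and $(1-y)\partial_y$ are $O(u^{-\nu}(1-y)^{b-l-3})$. So $\eta\in\cS(a-l+1,b+l-1)$, and $l-1$ integrations from $x=\infty$ give $\zeta\in\cS(a,b)$. The difference $\cL_0\zeta-h$ is a polynomial in $x$ that tends to zero as $x\to\infty$, so it vanishes.

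\medskip\noindent\emph{Step 3: removing the far source.}
Take $a=b=l+3-\epsilon$ with $\epsilon\in(0,\frac14)$ irrational, and a small rational $\gamma>0$. Let $\chi(r/u^\gamma)$ be a cutoff equal to $0$ for $r\le u^\gamma$ and to $1$ for $r\ge2u^\gamma$. The operator $\chi(\cL_0-\cL)$ maps $\cS(a,b)$ to $\cS(a+\gamma,b)$. Using Step 2, define
\[
\zeta_0=\cL_0^{-1}\chi S,\qquad \zeta_{k+1}=\cL_0^{-1}\chi(\cL_0-\cL)\zeta_k,\qquad \zeta=\chi\sum_{k<K}\zeta_k,
\]
and switch $\zeta$ off at early times.

The residual $\mathcal E=S-\cL\zeta$ lies in $\cS(a+K\gamma,b)$ for $r\ge2u^\gamma$. For $4M\le r\le2u^\gamma$ its derivatives of order $n$ are $O(u^{-2l-6+2\epsilon+\gamma(b+n)})$. Given $n_0$, choose first $\gamma$ small and then $K$ large. All derivatives of $f^2\mathcal E$ up to order $n_0$ are then $O(\tau^{-2l-5})$, uniformly on the slice.

The correction $\zeta$ is harmless. It vanishes at fixed $r$ at late times, it is $O(u^{-l-3+\epsilon})$ at null infinity, and its charge is $O(u^{-4+\epsilon})$.

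\medskip\noindent\emph{Step 4: Duhamel's formula.}
In the coordinates $(\tau,x)$, the operator $f^2\cL f^{-2}$ has smooth coefficients, and that of $\partial_\tau^2$ never vanishes. Hence
\[
\psi-\zeta=\psi_{\rm h}+\int_{\tau_0}^\tau\psi_{\tau'}\,d\tau',
\]
where $\psi_{\rm h}$ is a homogeneous solution with smooth data, and $\psi_{\tau'}$ is the homogeneous solution launched at $\tau'$ by $\mathcal E(\tau')$. The data of $\psi_{\tau'}$, and its charge $q(\tau')$, are $O(\tau'^{-2l-5})$.

Fix a homogeneous solution $\psi_*$ with smooth data at $\tau_0$ and unit charge. Write $\psi_{\tau'}$ as $q(\tau')\psi_*(\tau-\tau'+\tau_0)$ plus a solution of zero charge. The range $\tau'>\tau/2$ contributes $O(\tau^{-2l-4})$. In the range $\tau'<\tau/2$, the zero-charge parts integrate to a term of Price size by (P2). So does the error made in replacing $\psi_*(\tau-\tau'+\tau_0)$ by $\psi_*(\tau)$, because $\int\tau'|q|\,d\tau'<\infty$. Therefore
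\[
\psi=\Big(Q[\psi_{\rm h}]+\int_{\tau_0}^\infty q\,d\tau'\Big)\psi_*+\text{terms of Price size},
\]
at fixed $r$, and at null infinity with up to four $u$-derivatives.

The bracket equals $Q_{lm}(\infty)$. Indeed, $Q[\zeta]\to0$, and differentiating the Duhamel integral produces only extra terms local in $\mathcal E$, which also tend to zero. Applying (P2) to $\psi_*$ proves \eqref{tail0} and gives
\begin{equation}\label{scri}
\psi(u,0)=\big[2^{-l-3}\Lambda A_{lm}+o(1)\big]u^{1-l},
\end{equation}
which may be differentiated four times.

\medskip\noindent\emph{Step 5: the outgoing curvature.}
Let $\Psi_0^0$ and $\Psi_4^0$ be the limits of $r^5\Psi_0$ and $r\Psi_4$ at null infinity. The asymptotic Bianchi identities \cite{ENP}, linearized about Schwarzschild, combine into
\[
4\partial_u^4\Psi_0^0=\eth^4\Psi_4^0+12M\partial_u\bar\Psi_4^0+\text{Maxwell bilinears}.
\]
By \eqref{decay} the bilinears are $O(u^{-l-7})$. For each parity, the operator acting on $\Psi^0_4$ is $\Lambda\pm12M\partial_u$. Its exponentially growing solution is excluded by the linear stability of the background. Its inverse is then convolution with an exponentially decaying kernel of integral $1/\Lambda$. Since $\partial_u^4u^{1-l}=\Lambda u^{-l-3}$, Eq.~\eqref{scri} gives \eqref{tail4}. If $Q_{lm}(\infty)=0$, only terms of Price size remain. This proves Theorem~\ref{t1}.

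\end{document}
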